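\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remar}[prop]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Lalg}{L_{\mathrm{alg}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
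\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Yoshida lifts, congruences and the mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F46, 11F33, 11F27, 11F67}

\begin{abstract}
B\"ocherer, Dummigan and Schulze-Pillot showed that a large prime
dividing a near-central value of $L(f\otimes g,s)$ is, under suitable
conditions, a congruence prime for a Yoshida lift of $f$ and $g$. We
give a shorter proof, for the same weights, levels and primes, with a
slightly weaker condition on Fourier coefficients. Two theta kernels,
of ranks four and eight, act on the lift. The ratio of their
eigenvalues is a ratio of consecutive $L$-values, and the second
kernel is integral by Siegel's theorem. No holomorphic differential
operators are used, and neither an archimedean zeta integral nor the
Petersson norm of the lift has to be evaluated.
\end{abstract}
\maketitle

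\section{Introduction}
Since Ribet's work \cite{Ri} on cyclotomic class groups, a standard
way to account for a prime factor of an $L$-value has been to find a
congruence, modulo that prime, between a modular form whose Galois
representation is reducible and one whose Galois representation is
not. The congruence then yields an element of a Selmer group. Most
of the labour usually lies in finding the congruence.

Take newforms $f$ and $g$ for $\Gamma_0(N)$, of weights $k'>k\geq 2$,
with $N>1$ square-free and with the same Atkin-Lehner eigenvalues.
The main result of B\"ocherer, Dummigan and Schulze-Pillot
\cite[Proposition 9.1]{BDS} is as follows. Suppose that $k'-k\geq 6$,
and let $\lambda\mid\ell$ with $\ell\nmid N$ and $\ell>k'-2$. Suppose
that $\lambda$ divides $\Lalg(f\otimes g,\frac{k'+k}{2})$, that
$\Lalg(f\otimes g,\frac{k'+k}{2}+1)$ is a unit at $\lambda$, and that
$\lambda$ does not divide a certain sum of squares of Fourier
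coefficients of the canonically scaled Yoshida lifts of $f$ and $g$.
Then some genus-$2$ cuspidal eigenform $G$, of the same weight and
level as the lifts but not one of them, has the same Hecke
eigenvalues modulo $\lambda$. In particular
$$\mu_G(p)\equiv a_p(f)+p^{(k'-k)/2}a_p(g)\pmod{\lambda}
\qquad(p\nmid N).$$
Proposition \ref{main} below contains this, and also its extension
to powers of $\lambda$ \cite[Proposition 9.3]{BDS}. It needs only one
coefficient of one lift $F$ not to be divisible by $\lambda$.

Following Katsurada \cite{Ka}, the aim is to find an integral form on
a product of two Siegel half planes in which $F\otimes F$ has a
non-integral coefficient. In \cite[\S\S 6--8]{BDS} this takes two
pullback formulas, with differential operators and exact constants, a
study of the Fourier expansion of an Eisenstein series outside the
range of convergence, and a formula for $\langle F,F\rangle$. Agarwal
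and Klosin \cite{AK} treat $k=2$, under other hypotheses, and they too
need $\langle F,F\rangle$. Hsieh and Namikawa \cite{HN} later obtained
this norm by evaluating the local integrals in the Rallis inner
product formula for the lift from $O(4)$. For congruences in Hida
families see \cite{HP}. We know of no other proof of the above result.

Our observation is that only a ratio is needed. The theta kernel of
the genus of an Eichler order $R$ has eigenvalue $2\langle F,F\rangle$
on $F$, almost by definition (Lemma \ref{four}). We compare it with
the kernel attached to the local lattices
$R_p\perp(\text{two hyperbolic planes})$. The archimedean integrals
for the two kernels are Schur orthogonality integrals for the same
discrete series, so the formal degree cancels. The finite parts are
the values at $0$ and $2$ of one Euler product. Its factor at
$p\mid N$ is a value of a quartic polynomial whose four roots are
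known in advance. Integrality comes from counting automorphisms of
lattices. The Euler factors at $p\mid N$ match exactly, so primes
$\ell$ dividing numbers such as $p^2-1$ need no special treatment.

We import general results: the Siegel-Weil formula for definite
spaces, the doubling identity with its unramified factors, Siegel's
theorem, the Hecke eigenvalues of Yoshida lifts, and two facts from
Lie theory \cite{KV,AST}. No result of \cite{BDS} is assumed. Several
of the devices are borrowed. Combining Siegel-Weil with doubling is
Rallis's method \cite{Ra}. Schur orthogonality is used at the real
place by Li \cite{Li} and, in a setting very close to ours, by Liu
\cite{Liu}. The polynomials of \S 3 are those behind Ibukiyama's
operators \cite{I}. Combinations of genus theta series of square-free
level, and the Hecke series which is the leading coefficient of our
quartic, are studied in \cite{BS1}; see also \cite{BKS}. Bounding
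denominators by means of an auxiliary prime goes back to Minkowski;
compare \cite{Se}.

Section 2 recalls how a congruence gives an element of a Selmer
group. The argument is that of \cite[\S\S 4,5]{BDS}, shortened by
later results, and the rest of the paper does not depend on it.
Sections 3 and 4 set up the kernels, \S 5 finds the Euler product, \S 6
proves integrality, and \S 7 deduces the congruence.

\subsection{Definitions and notation}
Put
$$\beta=\frac{k'-k}{2},\qquad \nu=k-2,\qquad
\rho={\det}^{\beta+2}\otimes\Sym^{\nu},$$
so that $2\beta+\nu=k'-2$. Let $\cS=S_\rho(\Gamma_0^{(2)}(N))$. Its
elements take values in the homogeneous polynomials of degree $\nu$
in $X={}^t(X_1,X_2)$. Let $\cY\subset\cS$ be the span of the Yoshida
lifts of $f$ and $g$ (\S 4.3). We write $\ee(z)=e^{2\pi iz}$.

Let $K\subset\CC$ be a sufficiently large number field and
$\lambda\mid\ell$ a prime of $K$. The words \emph{integral} and
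\emph{unit}, applied to algebraic numbers, refer to a fixed extension
of $\ord_\lambda$, and $a\sim b$ means that $a$ is a unit times $b$.
The Hecke operators $T(n)$ on $\cS$, for $(n,N)=1$, commute and are
self-adjoint. They preserve integrality of Fourier coefficients
\cite{Ar,Sa}, and their eigenvalues $\mu_G(n)$ are algebraic
integers, which we suppose to lie in $K$.

For integers $k\leq s<k'$, the number
$\Lalg(f\otimes g,s)=L(f\otimes g,s)/(\pi^{2s-k+1}\langle f,f\rangle)$
lies in $K$ \cite{Sh}. We abbreviate
$$\cL(t)=L\left(f\otimes g,\,t+\tfrac{k'+k}{2}-1\right).$$
This function is entire. As the Atkin-Lehner eigenvalues agree, its
Euler factor at $p\mid N$ is $(1-p^{-t})^{-1}(1-p^{-t-1})^{-1}$.
Further, $N^t(2\pi)^{-2t}\Gamma(t+\beta)\Gamma(t+\beta+\nu+1)\cL(t)$
is invariant under $t\mapsto 1-t$ \cite{WLi}, so
\begin{equation}\label{fe}
\cL(0)=N\beta(\beta+\nu+1)(2\pi)^{-2}\cL(1).
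\end{equation}

\section{From a congruence to a Selmer group}
Let $\rho_f,\rho_g$ be the $\lambda$-adic representations attached to
$f,g$, normalised so that geometric Frobenius has trace $a_p$. Choose
stable $O_\lambda$-lattices $T_f,T_g$, and put
$$\mathbb T=\Hom(T_f,T_g(-\beta)),\qquad
A=\mathbb T\otimes K_\lambda/O_\lambda.$$
Thus $\mathbb T$ is a lattice in
$(\rho_f\otimes\rho_g)(\frac{k'+k-2}{2})$. Let $H^1_f(\QQ,A)$ be the
Selmer group of Bloch and Kato \cite{BK}. The hypotheses below are
implied, using level-lowering, by those of \cite[Proposition 5.1]{BDS}.

\begin{prop}\label{selmer}
Suppose that $\ell\nmid N$ and $\ell>k'$, that $\rhobar_f$ and
$\rhobar_g$ are irreducible and ramified at every $p\mid N$, and that
neither $f$ nor $g$ is congruent modulo $\lambda$ to another cuspidal
eigenform of its weight for $\Gamma_0(N)$. If an eigenform
$G\in\cS$, not in $\cY$, has the Hecke eigenvalues of the Yoshida
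lifts modulo $\lambda$, then $H^1_f(\QQ,A)\neq 0$.
\end{prop}
\begin{proof}
Replacing $G$ by a component, we may suppose that it generates an
irreducible automorphic representation $\Pi$. We use the following
results of Weissauer, Mok, Ramakrishnan and others, collected in
\cite[Theorem 3.1]{We}. There is an associated $4$-dimensional
representation $\rho_G$, unramified outside $N\ell$, and crystalline
at $\ell$ with weights in $[0,k'-1]$. If $\Pi$ is neither CAP nor
endoscopic then $\rho_G$ is irreducible (as $\ell\geq5$) and is
compatible with the local Langlands correspondence at each
$p\neq\ell$, monodromy included.

The composition factors of $\rhobar_G$ are $\rhobar_f$ and
$\rhobar_g(-\beta)$. They are distinguished by their
Fontaine-Laffaille weights, $\{0,k'-1\}$ and $\{\beta,k'-1-\beta\}$.
Neither is a character, so $\Pi$ is not CAP. If $\Pi$ were
endoscopic, it would come from newforms of level dividing $N$
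congruent to $f$ and $g$, hence from $f$ and $g$. Such a $\Pi$ is
generated by a Yoshida lift, has multiplicity one, and has a unique
line fixed by the Siegel parahoric at each $p\mid N$
\cite{W,SS,BS2}. This would put $G$ in $\cY$. So $\rho_G$ is
irreducible, and Ribet's lattice argument \cite{Ri} provides a
non-split reduction
$$0\to\rhobar_g(-\beta)\to\rhobar_G\to\rhobar_f\to0.$$
Its class $c\in H^1(\QQ,A[\lambda])$ has non-zero image $c'$ in
$H^1(\QQ,A)$, since $H^0(\QQ,A)=0$.

At $p\neq\ell$ it suffices to show that the extension splits over the
inertia group $I_p$ and that $A^{I_p}$ is divisible. This is clear for
$p\nmid N$. For $p\mid N$, the representation $\Pi_p$ has a vector
fixed by the Siegel parahoric, so it is Iwahori-spherical and is not a
twist of the Steinberg representation \cite{Sc}. Hence $I_p$ acts
unipotently, through a monodromy operator with $\cN^2=0$. Since their
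reductions are ramified, $T_f$ and $T_g$ are free of rank one over
$O_\lambda[\cN]/(\cN^2)$. Both assertions follow.

At $\ell$ the extension comes from one of Fontaine-Laffaille modules.
Such extensions are classified by the cokernel of
$1-\phi:\mathrm{Fil}^0\Hom\to\Hom$ (see \cite[\S 4]{BK}), whose
formation commutes with reduction modulo $\lambda$. So $c$ lifts
locally to a crystalline class in $H^1(\QQ_\ell,\mathbb T)$. Dividing
this class by a uniformiser shows that $c'$ satisfies the local
condition at $\ell$.
\end{proof}

\section{Pluriharmonic polynomials}
From now on we assume only that
$$\beta\geq3,\qquad \ell\nmid N,\qquad \ell>k'-2=2\beta+\nu.$$
Thus $\ell\geq7$, and $\ell=7$ forces $\beta=3$, $\nu=0$.

Let $V$ be a positive-definite rational quadratic space of dimension
$m\in\{4,8\}$, with bilinear form $B$, and put $\beta_m=\beta+2-m/2$.
For a tuple $x$ of vectors, let $[x]$ be the matrix $(B(x_i,x_j)/2)$.
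For $x=(x_1,x_2)\in V_\RR^2$, with $B$-orthonormal coordinates
$x_{ia}$, put
$$\Delta_{ij}=\sum_a\partial_{ia}\partial_{ja},\qquad
E_{ij}=\sum_ax_{ia}\partial_{ja}.$$
Let $\cH_m$ be the space of real polynomials $P(x;X)$, homogeneous of
degree $\nu$ in $X$, that are killed by all $\Delta_{ij}$ and satisfy
\begin{equation}\label{equiv}
P(xA;X)=\det(A)^{\beta_m}P(x;AX)\qquad(A\in M_2(\RR)).
\end{equation}
Since $\beta_m>0$, they vanish when $x_1,x_2$ are dependent. Setting
$X={}^t(1,0)$ gives a map $P\mapsto P^0$, which identifies $\cH_m$
with the polynomials of bidegree $(\beta_m+\nu,\beta_m)$ in
$(x_1,x_2)$ killed by $E_{12}$ and the $\Delta_{ij}$.

By \cite{KV}, $\cH_m$ is the irreducible representation of $O(V_\RR)$
of highest weight $(\beta_m+\nu,\beta_m,0,\ldots)$. Under $SO(4)$ we
have $\cH_4=\cH^+\oplus\cH^-$, each summand having dimension
$(k'-1)(k-1)$. With $\alpha=\beta+\nu+1$, Weyl's dimension formula
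gives
\begin{equation}\label{dim}
\frac{\dim\cH_8}{\dim\cH_4}
=\frac{\alpha^2(\alpha^2-1)\beta^2(\beta^2-1)}{8640}\sim1.
\end{equation}

Write $(P,P')=(P(\partial)P')(0)$ for the Fischer product of
polynomials in $x$. We give $\cH_m$ the scalar product
$h_m^{-1}(P^0,P'^0)$, where
$$h_m=\frac{\beta_m!\,(\beta_m+\nu+1)!}{\nu+1}\sim1.$$
Let $Q_m(x,y)=\sum_PP(x;X)P(y;Y)$, summed over an orthonormal basis,
and let $Q_m^0=\sum_PP^0(x)P^0(y)$.

\begin{lem}\label{proj}
As a polynomial in $x$, $Q_m^0$ is the orthogonal projection to
$\cH_m$ of
$$\Omega_m(x,y)=B(x_1,y_1)^\nu\det(B(x_i,y_j))^{\beta_m}.$$
\end{lem}
\begin{proof}
We must show that $(\Omega_m(\cdot,y),P^0)=h_mP^0(y)$. All the
polynomials of bidegree $(\beta_m+\nu,\beta_m)$ killed by $E_{12}$
form an absolutely irreducible $\GL(V_\RR)$-module. Pairing with
$\Omega_m$ is an endomorphism of this module, hence a scalar. Taking
for $y$ the first two basis vectors, we see that the scalar is the
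Fischer square of $x_{11}^\nu D^{\beta_m}$, where
$D=x_{11}x_{22}-x_{12}x_{21}$. This is $h_m$, by repeated use of
$D(\partial)(x_{11}^\nu D^j)=j(j+\nu+1)x_{11}^\nu D^{j-1}$.
\end{proof}

\begin{lem}\label{Qint}
$Q_8$ is a polynomial, with integral coefficients, in $X$, $Y$ and
the inner products of the vectors $x_1,x_2,y_1,y_2$.
\end{lem}
\begin{proof}
By (\ref{equiv}), with $A$ lower unipotent, it is enough to treat
$Q_8^0$. We use the extremal projector \cite{AST}, \cite[\S 2.3]{KO}.
Consider a weight vector in a module for a semisimple Lie algebra, on
which the positive root vectors $e_\sigma$ act locally nilpotently.
Let $c_\sigma$ be the value on the coroot $[e_\sigma,e_{-\sigma}]$ of
the weight plus half the sum of the positive roots. Provided that no
$c_\sigma$ is a negative integer, the product, in a suitable order, of
the operators
\begin{equation}\label{ast}
\sum_{n\geq0}
\frac{(-1)^n\,e_{-\sigma}^ne_\sigma^n}{n!\,(c_\sigma+1)\cdots(c_\sigma+n)}
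\end{equation}
sends the vector to one killed by every $e_\sigma$.

The operators in the following table generate $\mathfrak{sp}_4$. The
third column refers to $m=8$ and the bidegree $(\beta-2+\nu,\beta-2)$
of $\Omega_8$, which (\ref{ast}) preserves. On this bidegree,
$e_\sigma^n$ is zero beyond the stated bound.
$$\begin{array}{c|c|c|c}
e_\sigma&e_{-\sigma}&c_\sigma&\text{bound for }n\\ \hline
E_{12}&E_{21}&\nu+1&\beta-2\\
-\Delta_{11}/2&B(x_1,x_1)/2&-(\beta+\nu+1)&(\beta-2+\nu)/2\\
-\Delta_{12}&B(x_1,x_2)&-(2\beta+\nu+1)&\beta-2\\
-\Delta_{22}/2&B(x_2,x_2)/2&-\beta&(\beta-2)/2
\end{array}$$
By the chain rule, these operators act on polynomials in the inner
products with coefficients in $\ZZ[\frac12,m]$. The commutation
relations hold for all integers $m\geq4$, so also for $m$ an
indeterminate. For indeterminate $m$ and our fixed bidegree, the last
three $c_\sigma$ are non-constant, so the projector may be applied to
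$\Omega_8$.

At $m=8$, every factor in a denominator that actually occurs is a
non-zero integer of absolute value at most $2\beta+\nu<\ell$. We may
therefore specialise, and we get an integral polynomial killed by all
$e_\sigma$. It differs from $\Omega_8$ by elements of the images of
the $e_{-\sigma}$. These are orthogonal to $\cH_8$, since
$e_{-\sigma}$ is adjoint to $\pm e_\sigma$. By Lemma \ref{proj}, our
polynomial is $Q_8^0$.
\end{proof}

\section{The doubling method with theta series}
\subsection{Local lattices}
Fix a prime $p$. Put $\eta=\diag(1,1,p,p)$, $\cK=\Sp_4(\ZZ_p)$ and
$\cK'=\eta\cK\eta^{-1}$. Then $J=\cK\cap\cK'$ is the Siegel
parahoric. For $\gamma\in\Sp_4(\QQ_p)$, let $p^{d(\gamma)}$ be the
largest $p$-adic absolute value of a minor of $\gamma$, of any size.
Put $d'(\gamma)=d(\eta^{-1}\gamma\eta)$. Then $d$ is bi-invariant
under $\cK$, and $d'$ under $\cK'$. Conjugation by $\eta$ multiplies
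each minor by $p^j$ with $|j|\leq2$, so
\begin{equation}\label{range}
0\leq 2+d'-d\leq4.
\end{equation}
We attach a subscript $p$ when necessary, and put
$\|\gamma\|=\prod_pp^{d_p(\gamma)}$ on $\Sp_4(\AAA_f)$.

For a quadratic $\ZZ_p$-lattice $L$ of even rank, let $\one_L$ be the
characteristic function of $L^2$. Let
$\Phi_L(\gamma)=\langle\one_L,\omega(\gamma)\one_L\rangle$ be its
matrix coefficient in the Weil representation, for the self-dual
measure. This is multiplicative in orthogonal sums. Let $H^+$ be the
hyperbolic plane and $H^-$ the norm form of the unramified quadratic
extension. Write $L(p)$ for $L$ with its form multiplied by $p$. For
$\delta=\pm1$ we have
\begin{equation}\label{planes}
\Phi_{H^\delta}=(\delta/p)^d,\qquad
\Phi_{H^\delta(p)}=p^{-2}(\delta/p)^{d'}.
\end{equation}
Indeed $\one_{H^\delta}$ is fixed by $\cK$, so the first formula need
only be checked on diagonal matrices, where it is immediate. Scaling
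the form by $p$ conjugates $\omega$ by $\eta$ and multiplies the
measure by $p^{-2}$, which gives the second.

Say that $L$, of rank $m$, has \emph{parameter} $\xi=\delta p^{-b}$ if
$L=L_0\perp L_1(p)$, where $L_0$ and $L_1$ are sums of $m/2-b$ and $b$
planes $H^\pm$, and in each of them the product of the signs is
$\delta$. Then
\begin{equation}\label{Phi}
\Phi_L=p^{-md/2}\,\xi^{2+d'-d}.
\end{equation}

\subsection{Theta kernels}
Let $L$ be a positive-definite even lattice of rank $m\in\{4,8\}$
having a parameter at every $p$, equal to $1$ for $p\nmid N$. Put
$\Phi_L=\prod_p\Phi_{L_p}$, and let $\Theta_L(Z,W)$ be the average of
$$\sum_{x,y\in L'^2}Q_m(x,y)\,\ee(\tr([x]Z+[y]W))$$
over the classes $L'$ in the genus of $L$, with weights proportional
to $1/|O(L')|$ and of sum $1$. It is a real combination of tensors
$\theta\otimes\theta$, where $\theta$ is a theta series with
coefficients from $\cH_m$. These lie in $\cS$, being cuspidal because
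$\beta_m>0$. They have real Fourier coefficients, hence real
Petersson products. We let $\theta\otimes\theta$ act on $\cS$ by
$G\mapsto\langle G,\theta\rangle\theta$.

We lift elements of $\cS$ to $\GSp_4(\AAA)$ as usual, and write
$\gamma G$ for a right translate. Haar measure on $\Sp_4(\QQ_p)$ gives
volume $1$ to $\cK$ if $p\nmid N$, and to $J$ if $p\mid N$.

\begin{prop}\label{doubling}
There are non-zero constants $C_4,C_8$, with $C_8/C_4\sim\pi^4$, having
the following property. Let $\Theta=\sum c_L\Theta_L$ and
$\Phi=\sum c_L\Phi_L$ be corresponding finite combinations, with all
$L$ of rank $m$. Suppose that $0\neq G\in\cS$, that $z$ is meromorphic
on $\CC$, and that
$$\int_{\Sp_4(\AAA_f)}\Phi(\gamma)\|\gamma\|^{-u}\,\gamma G\,d\gamma=z(u)G$$
for $\Re u$ large. Then $z$ is regular at $0$ and $\Theta G=C_mz(0)G$.
\end{prop}
\begin{proof}
Let $V=L\otimes\QQ$, and let $\varphi,\varphi'$ be Schwartz functions
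on $V_\AAA^2$ that are polynomials times the Gaussian at infinity.
Consider the Siegel Eisenstein series on $\Sp_8$ for the standard
section attached to $\varphi\otimes\overline{\varphi'}$. By the
Siegel-Weil formula for anisotropic spaces \cite{KR}, it is regular at
$s_0=(m-5)/2$. Its value there is $\kappa_m$ times the average of the
theta function over $O(V)(\QQ)\backslash O(V)(\AAA)$, where
$\kappa_4=2$ and $\kappa_8=1$. Restrict the series at $s_0+u$ to
$\Sp_4\times\Sp_4$, and integrate against a cusp form $G_0$ in the
second variable. For $\Re u$ large, the doubling identity
\cite{PSR,Ra} says that the result is
$$\int_{\Sp_4(\AAA)}\langle\varphi,\omega(\gamma)\varphi'\rangle\,
\epsilon(\gamma_\infty)^u\,\|\gamma_f\|^{-u}\,\gamma G_0\,d\gamma,$$
where $\epsilon$ is a fixed bounded positive function on $\Sp_4(\RR)$.

Let $P\in\cH_m$ have norm $1$. Let $\varphi_i$ and $G_i$ be the
components of $P(x;X)e^{-2\pi\tr[x]}$ and of $G$ in a basis that is
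orthonormal for a $U(2)$-invariant product on the space of $\rho$. We
take $\varphi=\varphi_j\otimes\one_L$,
$\varphi'=\varphi_i\otimes\one_L$ and $G_0=G_i$. Sum over $i$, over
$P$ in an orthonormal basis, and over $L$ with the coefficients $c_L$.
At $u=0$ the theta side gives $\kappa_m(\Theta G)_j$, times a constant
depending only on the normalisation of the Petersson product. The
other side is
$$z(u)\sum_P\sum_i\int_{\Sp_4(\RR)}
\langle\varphi_j,\omega(\gamma)\varphi_i\rangle\,
\epsilon(\gamma)^u\,\gamma G_i\,d\gamma.$$
The $G_i$, and by \cite{KV} also the $\varphi_i$, span the lowest
$U(2)$-type in a copy of the unitary lowest weight representation of
weight $\rho$. This is square-integrable, since $\beta+2>2$. So the
integrals, paired with any vector, are holomorphic for $\Re u>0$ and
continuous as $u\to0^+$. By Schur orthogonality the limit is
$\|\varphi_i\|^2G_j$, divided by a formal degree depending only on
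$\rho$.

By Schur's lemma for $U(2)$, $\sum_i\|\varphi_i\|^2$ is a constant,
depending only on $\rho$, times
$$\int_{V_\RR^2}P^0(x)^2e^{-4\pi\tr[x]}\,dx
=2^{-m}(4\pi)^{-2\beta_m-\nu}h_m.$$
Here we used that, for a harmonic homogeneous polynomial, the mean
square under the standard Gaussian measure is the Fischer square.
The proposition therefore holds with
$$C_m=C\kappa_m^{-1}2^{-m}(4\pi)^{-2\beta_m-\nu}h_m\dim\cH_m,$$
where $C\neq0$ is independent of $m$. Now use (\ref{dim}) and
$\beta_4-\beta_8=2$.
\end{proof}

\subsection{The Yoshida lift}
Choose signs $\delta_p$, for $p\mid N$, with product $-1$. Let $D$ be
the definite quaternion algebra ramified at the $p$ with
$\delta_p=-1$, and $R\subset D$ an Eichler order of reduced
discriminant $N$. For the norm form,
$R_p\simeq H^{\delta_p}\perp H^{\delta_p}(p)$, so $R$ has parameter
$\delta_p/p$ at $p\mid N$. Let $y_i$ be representatives of
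$D^\times\backslash D_{\AAA_f}^\times/\widehat R^\times$ of reduced
norm $1$. Put $I_{ij}=y_iRy_j^{-1}$ and $e_i=|I_{ii}^\times|$.
Eichler's mass formula gives
$$M_4:=\sum_{i,j}\frac1{e_ie_j}=\frac1{24^2}\prod_{p\mid N}(p+\delta_p)^2.$$

Under left and right multiplication, $\cH^+$ is the tensor product of
the real representations of $D_\RR^\times/\RR^\times$ of dimensions
$k'-1$ and $k-1$. Let $\psi_1,\psi_2$ be automorphic forms of level $R$
with values in these. They define a family
$P_{ij}=\psi_1(y_i)\otimes\psi_2(y_j)\in\cH^+$. To any family
$(P_{ij})$ in $\cH^+$ we attach the squared norm and the theta series
$$\sum_{i,j}\frac{\|P_{ij}\|^2}{e_ie_j},\qquad
\sum_{i,j}\frac1{e_ie_j}\sum_{x\in I_{ij}^2}P_{ij}(x;X)\,\ee(\tr[x]Z).$$
For $\psi_1\otimes\psi_2$ this series is the Yoshida lift
$Y(\psi_1,\psi_2)$. If $\psi_1,\psi_2$ are eigenforms, corresponding
to elliptic modular forms $f',g'$, then $T(p)$ acts on it by
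$a_p(f')+p^\beta a_p(g')$ \cite{Y,BS2}.

The newforms $f,g$ correspond to eigenforms $\phi_1,\phi_2$, unique up
to scalars. We scale so that $\phi_1\otimes\phi_2$ has norm $1$, and
call $F=Y(\phi_1,\phi_2)$ a \emph{normalised} Yoshida lift. It has
algebraic Fourier coefficients. Away from $N$ it is a Hecke eigenform,
with spinor $L$-function $L(f,s)L(g,s-\beta)$ and standard
$L$-function $\zeta(t)\cL(t)$ \cite{Y,BS2}. The space $\cY$ is spanned
by these $F$, as the signs vary.

\begin{remar}\label{scaling}
The form $F_{\mathrm{can}}$ of \cite{BDS} is defined in the same way,
but using the scalar product on $\cH_4$ whose reproducing kernel has
leading term $c_0\Omega_4$, for a rational number
$c_0\in\ZZ[1/(\beta+\nu+1)!]$. (In their notation
$c_0=4^{-\beta}C_2(\beta,\nu)$.) By Lemma \ref{proj} that kernel is
$c_0Q_4$, so $F_{\mathrm{can}}=\pm\sqrt{c_0}\,F$ with $c_0$ integral.
Hence if a coefficient of $F_{\mathrm{can}}$ has $\ord_\lambda\leq0$,
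so does the same coefficient of $F$.
\end{remar}

\begin{lem}\label{four}
$M_4\Theta_RF=2\langle F,F\rangle F$.
\end{lem}
\begin{proof}
The group of proper similitudes of $D$ is
$(D^\times\times D^\times)/\mathbb G_m$. So the average over the genus
of $R$ is the average over the $I_{ij}$, with weights
$(M_4e_ie_j)^{-1}$. Quaternionic conjugation interchanges $I_{ij}$
with $I_{ji}$ and $\cH^+$ with $\cH^-$, so the two summands of $\cH_4$
contribute equally. The theta series of a family $(P_{ij})$ depends
only on its projection to the families with $P_{ij}$ fixed by
$I_{ii}^\times\times I_{jj}^\times$, and these are spanned by the
$\psi_1\otimes\psi_2$. Hence
$$M_4\Theta_R=2\sum Y(\psi_1,\psi_2)\otimes Y(\psi_1,\psi_2),$$
summed over an orthonormal basis of products of eigenforms, which we
may take to contain $\phi_1\otimes\phi_2$. A term not orthogonal to
$F$ has the eigenvalues of $F$, so
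$\rho_{f'}\oplus\rho_{g'}(-\beta)\simeq\rho_f\oplus\rho_g(-\beta)$.
Comparing Hodge-Tate weights, $\rho_{f'}\simeq\rho_f$ and
$\rho_{g'}\simeq\rho_g$. Thus the only such term is $F\otimes F$.
\end{proof}

\section{An Euler product}
Let $F$ be the normalised lift for the signs $\delta_p$. Fix
$p\mid N$ and write $\delta=\delta_p$. On $\cK$, the function $d'$ is
the rank modulo $p$ of the lower left block. The sets
$\{\gamma\in\cK:d'(\gamma)=i\}$, for $i=0,1,2$, are the double cosets
of $J$. They are stable under inversion and have volumes $1$,
$p^2+p$ and $p^3$. Let $\tau_i$ be the corresponding self-adjoint Hecke
operators. Define $\tau_i'$ likewise, using
$\{\gamma\in\cK':d(\gamma)=i\}$. Conjugation by
$\varpi=\left(\begin{smallmatrix}0&-1_2\\p1_2&0\end{smallmatrix}\right)$
interchanges $\cK,d,\tau_i$ with $\cK',d',\tau_i'$. Up to a Fourier
transform, it also interchanges the Weil representations of
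$H^\delta(p)$ and $H^\delta$.

\begin{lem}\label{tau}
$\tau_1F=\tau_1'F=(\delta p-1)F$ and $\tau_2F=\tau_2'F=-\delta pF$.
\end{lem}
\begin{proof}
Let $L=H^\delta(p)$, with dual $L^\#$. Then $\tau_1\one_L$ is a
function on $(L^\#/L)^2$. Being fixed by $J$, it is supported on pairs
spanning a totally isotropic subspace, and depends only on that
subspace. It is also fixed by $O(L)$. So it equals
$a\one_L+b\sum_M\one_M$, where $M$ runs over the $1+\delta$ even
unimodular lattices containing $L$. Pairing with $\one_L$ gives
$a+(1+\delta)b=\delta(p+1)$, by (\ref{planes}). If $\delta=1$, pairing
with the $\cK$-fixed vector $\one_M$ gives $a+(p^2+1)b=p^2+p$. Hence
\begin{equation}\label{tauplane}
\tau_1\one_L=(\delta p-1)\one_L+\sum_M\one_M.
\end{equation}
Conjugating by $\varpi$ gives a formula of the same shape for
$\tau_1'\one_{H^\delta}$, with multiples of the Fourier transforms of
the $\one_M$ in the last term.

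Tensor each formula with the function for the other plane in $R_p$,
which is fixed by $\cK$, respectively $\cK'$. We find that $\tau_1$
and $\tau_1'$ multiply $\one_{R_p}$ by $\delta p-1$, up to extra terms
when $\delta=1$. These terms come from the two maximal orders
containing
$R_p=\left(\begin{smallmatrix}\ZZ_p&\ZZ_p\\p\ZZ_p&\ZZ_p\end{smallmatrix}\right)$,
and from the two sublattices of $R_p$ on which a diagonal entry is
divisible by $p$. Each of these is a left module for a maximal order
containing $R_p$. Now $F$ is the image of $\one_{R_p}$ under an
$\Sp_4(\QQ_p)$-equivariant map, the theta integral against
$\phi_1\otimes\phi_2$. This map kills the extra terms, because
$\phi_1$ is new and so has average zero over the norm-one units of
such a maximal order.

This proves the first assertion. Since $\delta p-1\neq p^2+p$, the
$\cK$-fixed vector $(1+\tau_1+\tau_2)F$ is zero. The same holds for
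$\cK'$, and the second assertion follows.
\end{proof}

In particular, lifts for different choices of signs are orthogonal.
For $v$ small, consider
$$Z(v,\xi)=\int_{\Sp_4(\QQ_p)}
v^{d(\gamma)}\xi^{2+d'(\gamma)-d(\gamma)}\,\gamma F\,d\gamma.$$
By (\ref{range}), it is a polynomial in $\xi$ of degree at most $4$.

\begin{lem}\label{quartic}
There is a Hecke operator $U$ at $p$ such that
$$Z(v,\xi)=(1-\xi)(1+\delta p\xi)(\xi-v)(\xi+\delta pv)\,
(1-Uv+p^3v^2)^{-1}F.$$
\end{lem}
\begin{proof}
We find four roots, and then the leading coefficient.

Each set $\{d=n\}$ is compact and right $\cK$-invariant. The integral
over it vanishes for $\xi=1$, since $F$ has average zero over $\cK$.
Next let $\xi=-\delta/p$ and $L=H^{-\delta}(p)$. By (\ref{planes}),
the integral over $\{d=n\}$ is a multiple of the value at $(F,\one_L)$
of the $\cK$-invariant pairing
$$(G,\varphi)\mapsto\int_{d=n}
\langle\one_L,\omega(\gamma)\varphi\rangle\,\gamma G\,d\gamma.$$
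We can move $\tau_1$ from one argument to the other. By
(\ref{tauplane}), $\one_L$ is a sum of eigenvectors with eigenvalues
$-\delta p-1$ and $p^2+p$, whereas $F$ has eigenvalue $\delta p-1$. So
the integral vanishes again. The kernel is
$\xi^2(v/\xi)^d\xi^{d'}$, so the same argument with $\cK'$, $\tau_1'$
and the sets $\{d'=n\}$ gives vanishing when $v/\xi$ is $1$ or
$-\delta/p$. For small $v\neq0$ we thus have the four distinct roots
$1,-\delta/p,v,-\delta pv$.

The coefficient of $\xi^4$ is the integral over $\{d'=d+2\}$. The only
minor whose absolute value is multiplied by $p^2$ in passing to
$\eta^{-1}\gamma\eta$ is $\det C$, where $C$ is the lower left block.
So $d'=d+2$ if and only if $\det C$ is a largest minor. When
$\det C\neq0$, write $\gamma=n(S)m(A)wn(S')$, where
$$n(S)=\begin{pmatrix}1&S\\0&1\end{pmatrix},\quad
m(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
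After a permutation of coordinates, the graph of $\gamma$ is the graph
of $\left(\begin{smallmatrix}S&-A\\{}^tA&-S'\end{smallmatrix}\right)$.
Comparing Pl\"ucker coordinates, the minors of this matrix are, up to
sign, those of $\gamma$ divided by $\det C$. So our set is the one
where $S,S',A$ have entries in $\ZZ_p$, and on it $d=\ord_p\det A$.
Haar measure is proportional to $|\det A|^{-3}dS\,d^\times A\,dS'$,
and the part with $A\in\GL_2(\ZZ_p)$ gives $\tau_2$.

Let $e$ denote averaging over $n(\Sym_2(\ZZ_p))$. For non-singular
$A\in M_2(\ZZ_p)$ we have $e\,m(A)\,e=e\,m(A)$. Hence the coefficient
of $\xi^4$ is
$$\sum_{A\bmod\GL_2(\ZZ_p)}(p^3v)^{\ord_p\det A}\,e\,m(A)\,\tau_2F.$$
The same relation shows that $A\mapsto e\,m(A)$ is multiplicative. So
Hecke's identity $\sum T(p^n)v^n=(1-T(p)v+pT(p,p)v^2)^{-1}$ for
$\GL_2$ turns the sum into $(1-Uv+pU'v^2)^{-1}\tau_2F$. Here $U$ is
the coefficient of $v$ in the sum of operators, and it commutes with
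$U'=p^6e\,m(p1_2)$.

On $J$-fixed vectors, $\tau_2=p^3ew$ and $\tau_2'=p^3e'w'$, where
$w'=\eta w\eta^{-1}$ and $e'$ averages over the lower unipotent
matrices ${}^tn(S)$ in $J$. Since $ewe'=ew$ and $ww'=m(-p1_2)$, we get
$U'F=\tau_2\tau_2'F=p^2F$. The leading coefficient is therefore
$-\delta p(1-Uv+p^3v^2)^{-1}F$, as required.
\end{proof}

Now define a function on $\Sp_4(\AAA_f)$ by
$$\Phi_t=\|\gamma\|^{-t-2}\prod_{p\mid N}(\delta_p/p)^{2+d_p'-d_p}.$$
By (\ref{Phi}), $\Phi_0=\Phi_R$.

\begin{prop}\label{euler}
Suppose that $F\neq0$, and that every element of $\cS$ with the Hecke
eigenvalues of $F$ lies in $\cY$. For $\Re t$ large, integration
against $\Phi_t$ kills the lifts for the other choices of signs, and
multiplies $F$ by
$$z(t)=c_N\,\frac{\zeta(t)\,\cL(t)}{\zeta(2t)\zeta(t+2)\zeta(2t+2)}
\prod_{p\mid N}\frac1{(1-p^{-t-2})(1+\delta_pp^{-t-1})},$$
where $c_N\neq0$ is independent of $t$. Moreover
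$M_4C_4z(0)=2\langle F,F\rangle$.
\end{prop}
\begin{proof}
At $p\mid N$ we apply Lemma \ref{quartic} with $v=p^{-t-2}$ and
$\xi=\delta_p/p$. For a lift with the opposite sign at $p$, the second
factor in the lemma vanishes. This gives the first assertion.

Up to a non-zero scalar, $UF$ is the coefficient of $v\xi^4$ in $Z$.
It is thus obtained from $F$ by a $J$-bi-invariant Hecke operator at
$p$, which acts on $\cS$ and commutes with the $T(n)$. So $UF\in\cY$.
It has the same $\tau_1$-eigenvalues as $F$ at the other primes
dividing $N$. These determine all the signs, whose product is $-1$.
Hence $UF=u_pF$ for a scalar $u_p$, and the local factor at $p$ is
$$2p^{-2}(1-\delta_p/p)\,
\frac{(1-\delta_pp^{-t-1})(1+p^{-t})}{1-u_pp^{-t-2}+p^{-2t-1}}.$$
At $p\nmid N$, the unramified doubling formula \cite{Bo,PSR} says that
the local factor is that of the standard $L$-function at $t$, divided
by that of $\zeta(2t)\zeta(t+2)\zeta(2t+2)$. So the eigenvalue on $F$
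is
\begin{equation}\label{correction}
z(t)\prod_{p\mid N}
\frac{(1-p^{-t})(1-p^{-t-1})}{1-u_pp^{-t-2}+p^{-2t-1}}.
\end{equation}
If one of these denominators vanishes at $t=0$, it equals its
numerator identically. So each quotient is either identically $1$ or
zero at $t=0$. Also $z$ is regular at $0$. But Proposition
\ref{doubling} and Lemma \ref{four} show that the value of
(\ref{correction}) at $0$ is $2\langle F,F\rangle/(M_4C_4)\neq0$.
Hence every quotient is $1$.
\end{proof}

\section{Integrality of a kernel of rank eight}
The function $\Phi_2$ belongs to the local lattices
$\Lambda_p=R_p\perp H^+\perp H^+$. These are not the completions of a
positive-definite lattice, so we use a combination of genera instead.
For each $p\mid N$, Lagrange interpolation provides rational numbers
$c_{p,b}$ with
\begin{equation}\label{lagrange}
\sum_{b=0}^4c_{p,b}\,(p^{-b})^j=(\delta_p/p)^j\qquad(0\leq j\leq4).
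\end{equation}
Every completion of the lattice $E_8$ is $(H^+)^4$, and $H^+$ contains
a copy of $H^+(p)$. So for each
$\mathbf b=(b_p)_{p\mid N}$, with $0\leq b_p\leq4$, there is a
sublattice $L_{\mathbf b}\subset E_8$ with parameter $p^{-b_p}$ at
$p\mid N$ and $1$ elsewhere. Put
$$c_{\mathbf b}=\prod_{p\mid N}c_{p,b_p},\qquad
\cE=\sum_{\mathbf b}c_{\mathbf b}\Theta_{L_{\mathbf b}}.$$
By (\ref{range}), (\ref{Phi}) and (\ref{lagrange}),
\begin{equation}\label{Phi2}
\sum_{\mathbf b}c_{\mathbf b}\Phi_{L_{\mathbf b}}=\Phi_2.
\end{equation}

By the Minkowski-Siegel formula \cite{Si,CS}, a positive-definite
genus of rank $8$, with parameter $\delta_p/p$ at finitely many primes
and $1$ elsewhere, has mass $|O(E_8)|^{-1}\prod_p m_p(\delta_p)$. Here
the product is over those primes, and
$$m_p(\delta)=\frac{(p^4-1)(p^3+\delta)}{2(p-\delta)},\qquad
|O(E_8)|=2^{14}\,3^5\,5^2\,7.$$
Accordingly we define
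$M_8=|O(E_8)|^{-1}\prod_{p\mid N}m_p(\delta_p)$.

\begin{prop}\label{integral}
The Fourier coefficients of $M_8\cE$ are integral.
\end{prop}
\begin{proof}
Let $T$ be a positive-definite half-integral matrix of size $r\leq4$.
Let $a(T,L)$ be the genus average of the number of $x\in L^r$ with
$[x]=T$, and put $a(T)=\sum c_{\mathbf b}\,a(T,L_{\mathbf b})$. Group
the terms of $\cE$ according to the $4$-by-$4$ matrix $[(x,y)]$, which
is $\GL_4(\ZZ)$-equivalent to some $T\oplus0$. Each Fourier
coefficient becomes a finite sum of terms $a(T)$ times a value of
$Q_8$. These values are integral by Lemma \ref{Qint}, and are zero if
$r<2$. So we study $M_8a(T)$ for $2\leq r\leq4$.

\emph{A product formula.} For $L$ of rank $8$, Siegel's theorem
\cite{Si} reads
$$a(T,L)=C(T)\det(L)^{-r/2}\prod_p\alpha_p(T,L_p),$$
where $C(T)$ is independent of $L$, and
$$\alpha_p(T,L_p)=\lim_{n\to\infty}\int_{p^{-n}\Sym_r(\ZZ_p)}
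\int_{L_p^r}\psi_p(\tr S([x]-T))\,dx\,dS.$$
Here $\psi_p$ is the standard character and $L_p^r$ has volume $1$.
Let $p^{j(S)}$ be the product of the denominators of the elementary
divisors of $S$. The Gauss sum $\int\psi_p(\tr S[x])\,dx$ is
$(\delta/p)^{j(S)}$ for $H^\delta$, hence $(\delta/p)^{j(pS)}$ for
$H^\delta(p)$. For a lattice with parameter $\xi$ it is therefore
$p^{-4j(S)}\xi^{j(pS)-j(S)}$. On multiplying by $\xi^r$, the exponent
of $\xi$ lies between $0$ and $r$, so (\ref{lagrange}) applies. Since
$\det(L_{\mathbf b})^{-1/2}$ is the product of the parameters, we
obtain
\begin{equation}\label{product}
a(T)=\pm C(T)N^{-r}\prod_p\alpha_p(T,\Lambda_p).
\end{equation}

\emph{An auxiliary prime.} Choose a prime $q\nmid2\ell N\det(2T)$ with
$q^4\not\equiv1\pmod\ell$. Then every orthogonal group over $\FF_q$ in
at most $5$ variables has order prime to $\ell$. Let $L=R\perp R'$,
where $R'$ is a maximal order in the definite quaternion algebra of
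discriminant $q$. This lattice is positive-definite, with
$L_p\simeq\Lambda_p$ for $p\neq q$, and its mass is $M_8m_q(-1)$.

Let $V_8=\Lambda_q/q\Lambda_q$ and $V_6=L_q/qL_q^\#$. These are
quadratic spaces over $\FF_q$, split of dimension $8$ and non-split of
dimension $6$. Let $V_8^T$ and $V_6^T$ be the orthogonal complements
of copies of $T$ in them. Hensel's lemma and Witt's theorem give
$$\alpha_q(T,\Lambda_q)\sim\frac{|O(V_8)|}{|O(V_8^T)|},\qquad
\alpha_q(T,L_q)\sim\frac{|O(V_6)|}{|O(V_6^T)|}\sim|O(V_6)|.$$
Also $|O(V_8)|/|O(V_6)|=q^6(q^4-1)(q^3-1)\sim m_q(-1)$. Comparing
(\ref{product}) with Siegel's theorem for $L$, we find
$$|O(V_8^T)|\,M_8\,a(T)\sim\mathrm{mass}(L)\,a(T,L)
=\sum_{(L',x)}\frac1{|\Aut(L',x)|}.$$
The sum is over isomorphism classes of pairs, with $L'$ in the genus
of $L$ and $x\in L'^r$ satisfying $[x]=T$. The group $\Aut(L',x)$ maps
to $O(V_6^T)\times O(L_q^\#/L_q)$, and the kernel is a $q$-group. The
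two spaces have dimensions $6-r\leq4$ and $2$, so $|\Aut(L',x)|$ is
prime to $\ell$. Hence $|O(V_8^T)|\,M_8\,a(T)$ is integral.

\emph{The choice of $q$.} If $r\geq3$ then $|O(V_8^T)|$ is a unit, and
any $q$ as above will do. If $r=2$ then
$|O(V_8^T)|\sim q^3-\chi$, where $\chi=\bigl(\frac{-\det(2T)}q\bigr)$.
For $\ell\geq11$ this is a unit when $q$ is a primitive root modulo
$\ell$.

There remains the case $r=2$, $\ell=7$. Take $q\equiv3\pmod{49}$, so
that $q^3-1$ is a unit and $q^3+1\sim7$. If $7\nmid\det(2T)$, we also
require $q\equiv1\pmod{4\det(2T)}$, which makes $\chi=1$. If
$7\mid\det(2T)$, we have shown that $7M_8a(T)$ is integral. But here
$\beta=3$ and $\nu=0$, so $Q_8=\det(B(x_i,y_j))$. As the four vectors
generate a binary lattice with Gram matrix $2T$, this value is a
multiple of $\det(2T)$, and supplies the factor $7$.
\end{proof}

\section{The congruence of Hecke eigenvalues}
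\begin{prop}\label{main}
Let $f$ and $g$ be normalised newforms for $\Gamma_0(N)$, of weights
$k'$ and $k\geq2$, with $N>1$ square-free and the same Atkin-Lehner
eigenvalues. Let $\lambda\mid\ell$. Suppose that $k'-k\geq6$,
$\ell\nmid N$, $\ell>k'-2$, and
$$s:=\ord_\lambda\left(\frac{\Lalg(f\otimes g,\frac{k'+k}2)}
{\Lalg(f\otimes g,\frac{k'+k}2+1)}\right)>0.$$
Suppose that, in some Fourier coefficient of some normalised Yoshida
lift $F$ of $f$ and $g$, some monomial has a coefficient $a$ with
$\ord_\lambda(a)\leq0$. Then there are independent eigenforms
$G_1,\ldots,G_r\in S_\rho(\Gamma_0^{(2)}(N))$, orthogonal to all the
Yoshida lifts of $f$ and $g$, and positive integers $s_i$ with
$\sum s_i\geq s$, such that
$$\mu_{G_i}(n)\equiv\mu_F(n)\pmod{\lambda^{s_i}}
\quad\text{for all }(n,N)=1.$$
\end{prop}
\begin{proof}
If the eigenspace containing $F$ is larger than $\cY$, any non-zero
element of it orthogonal to $\cY$ will do. So we may assume that
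Proposition \ref{euler} applies. Together with Proposition
\ref{doubling} and (\ref{Phi2}), it shows that $\cE$ kills the other
lifts, and that
$$M_8\cE F=c\,\langle F,F\rangle F,\qquad
c=2\,\frac{C_8}{C_4}\cdot\frac{M_8z(2)}{M_4z(0)}.$$
Thus orthogonal projection to $\cY$ in the first variable takes
$M_8\cE$ to $c\,F\otimes F$.

We have
$\zeta(2)/(\zeta(4)^2\zeta(6)|O(E_8)|)=15\cdot2^{-13}\pi^{-12}$.
Substituting in the formulas for $z$, $M_4$ and $M_8$ gives
$$M_4z(0)\sim\frac{c_N\,\cL(0)}{\pi^4\prod_{p\mid N}(p-\delta_p)},\qquad
M_8z(2)\sim\frac{c_N\,\cL(2)}{\pi^{12}\prod_{p\mid N}(p-\delta_p)}.$$
Using $C_8/C_4\sim\pi^4$ and (\ref{fe}), we conclude that
$$c\sim\frac{\cL(2)}{\pi^4\cL(0)}\sim\frac{\cL(2)}{\pi^2\cL(1)}
=\frac{\Lalg(f\otimes g,\frac{k'+k}2+1)}{\Lalg(f\otimes g,\frac{k'+k}2)}.$$
So $\ord_\lambda(c)=-s$.

We finish as in \cite[Lemma 5.1]{Ka}. Let $G_i$ run through a basis of
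eigenforms for $\cY^\perp$. Let $s_i\geq0$ be the least value of
$\ord_\lambda(\mu_F(n)-\mu_{G_i}(n))$, attained at $n=n_i$ say. It is
finite, by our assumption on the eigenspace. Apply
$\prod_i(T(n_i)-\mu_{G_i}(n_i))$ to $M_8\cE$ in the first variable.
The result is
$$c\prod_i(\mu_F(n_i)-\mu_{G_i}(n_i))\,F\otimes F,$$
and it is integral by Proposition \ref{integral}. Since $a^2$ is a
coefficient of $F\otimes F$, we get
$\sum s_i\geq s-2\ord_\lambda(a)\geq s$. It remains to discard the
$G_i$ with $s_i=0$.
\end{proof}

The hypothesis in \cite[Propositions 9.1 and 9.3]{BDS} is
$\ord_\lambda(\sum a_i^2)\leq0$, where the $a_i$ are corresponding
coefficients of the various $F_{\mathrm{can}}$. It forces
$\ord_\lambda(a_i)\leq0$ for some $i$. By Remark \ref{scaling}, both
those propositions therefore follow from Proposition \ref{main}. Under
the further hypotheses of Proposition \ref{selmer}, any one of the
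$G_i$ gives a non-zero element of $H^1_f(\QQ,A)$.

\end{document}
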